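\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\epsilon}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\rk}{\operatorname{rk}}

\numberwithin{equation}{section}
\title{Exceptional pairs on quartic del Pezzo surfaces and the Euclidean algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Polishchuk and Rains that on a quartic del Pezzo
surface the bundle $V$ in an exceptional pair $(\OO,V)$ can have any coprime rank and degree.
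The bundles are built from line bundles by twists, duals and universal extensions, using
alternately two pencils of conics. The same induction gives the precise form of their theorem,
in which $c_1(V)$ is prescribed.
\end{abstract}

\maketitle

\section{Introduction}

The ground field $k$ is algebraically closed, with no restriction on the characteristic.

Throughout, $X$ is a del Pezzo surface of degree $4$, so the class $Q=-K_X$ is ample and $Q^2=4$.
Degrees are taken with respect to $Q$: we write $\deg(D)=D\cdot Q$ and $\deg(V)=c_1(V)\cdot Q$.
A bundle $V$ is {\it exceptional} if $\Ext^*(V,V)=k$, and {\it acyclic} if $H^*(X,V)=0$.
Two exceptional bundles form an {\it exceptional pair} $(V_1,V_2)$ if $\Ext^*(V_2,V_1)=0$.
Thus, the pair $(\OO_X,V)$ is exceptional exactly when $V^\vee$ is exceptional and acyclic.
The purpose of this note is to give a short proof of the following result.

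\medskip

\noindent
{\bf Theorem A} (Polishchuk--Rains \cite{PR}). {\it Let $r>0$ and $d$ be coprime integers. Then
$X$ carries an exceptional bundle $V$ of rank $r$ and degree $d$ such that the pair $(\OO_X,V)$
is exceptional.}

\medskip

In Theorem \ref{c1-thm} we also reprove the sharper statement \cite[Thm.\ 4.4]{PR}, which
prescribes $c_1(V)$ and includes uniqueness. In \cite{PR} these bundles are fed into a
construction of Hua and Polishchuk \cite{HP} to produce compatible Feigin-Odesskii brackets.
We do not revisit this application, nor the results of \cite{PR} on sporadic pairs and on
surfaces of higher degree.

The proof in \cite{PR} fixes a pencil of conics $|f|$ on $X$ and identifies the category
$\langle\OO_X(-f),\OO_X\rangle^\perp$ with the derived category of a weighted projective line of
type $(2,2,2,2)$. All slopes are then reached by the autoequivalences of Lenzing and Meltzer
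\cite{LM}. That proof also relies on the action of the Weyl group $W(D_5)$ on markings of $X$,
and on the description of exceptional objects on $X$ due to Kuleshov and Orlov \cite{KO}.
(An earlier argument of the same authors went through surfaces of degree $1$ and the $E_8$
lattice.)

The proof below needs none of these tools, and no derived categories. Its only inputs are Serre
duality, Riemann-Roch, Bertini's theorem and the classical description of $X$ as a blow up of the
plane. The idea is to use a second pencil of conics, $|g|=|Q-f|$, on an equal footing with $|f|$.
Call a bundle $W$ {\it $f$-acyclic} if all the twists $W(nf)$ are acyclic. If $W$ is $f$-acyclic
and exceptional, of rank $r$ and degree $d$, then by twisting and dualizing we can replace $d$ by
any integer congruent to $\pm d$ modulo $2r$. If $d>0$, then the universal extension of $\OO_X$
by $W^\vee$ is an exceptional bundle of rank $r+d$ and degree $-d$, and by Serre duality it is
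{\it $g$-acyclic} (see Lemma \ref{moves-lem}). So the process can be repeated with the pencils
interchanged, and the Euclidean algorithm reduces Theorem A to the case of line bundles.

Several ingredients come from earlier work. The induction is modeled on the one used by Atiyah
\cite{Atiyah} for bundles on an elliptic curve. The $f$-acyclic bundles are precisely the bundles
in the category considered by Polishchuk and Rains. Our dual and our universal extension are, up
to a shift, their operations $R$ and $M$ (see \cite[Sec.\ 2.3]{PR}), which by themselves generate
only a dihedral group of transformations of the slope. The semiorthogonal decompositions attached
to the two pencils were compared by Bernardara and Durighetto \cite[Prop.\ 13]{BD} in their study
of Sarkisov links, and Lemma \ref{moves-lem}(ii) can be viewed as a form of this comparison for
bundles. Lemmas \ref{restr-lem} and \ref{unique-lem} belong to the standard theory of exceptional
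bundles (see \cite{Gor}, \cite{KO}), and we include their proofs. What we add is the observation
that alternating between the two pencils lets one run Atiyah's induction directly on $X$.

\section{Preliminaries}

\subsection{Restriction to an anticanonical curve}

The surface $X$ is the blow up of $\P^2$ at five distinct points $p_1,\ldots,p_5$, no three of
which are collinear (see \cite[Sec.\ 24]{Manin}), and $Q$ is very ample
(see \cite[Thm.\ V.4.6]{Hart}). In particular, $H^*(X,\OO_X)=k$, so line bundles are exceptional.
Using Bertini's theorem, we fix a smooth connected curve $C\in|Q|$. It has genus $1$ by
adjunction. For every bundle $E$ on $X$ we have the restriction sequence and Serre duality:
\begin{equation}\label{basic-eq}
0\to E(-Q)\to E\to E|_C\to 0, \qquad H^i(X,E(-Q))\simeq H^{2-i}(X,E^\vee)^*.
\end{equation}

\begin{lemma}\label{restr-lem}
Let $W$ be an exceptional bundle on $X$.

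\noindent
(i) The bundle $W|_C$ is semistable.

\noindent
(ii) If $W$ is acyclic of degree $d>0$, then $H^0(X,W^\vee)=H^2(X,W^\vee)=0$ and
$\dim H^1(X,W^\vee)=d$.
\end{lemma}

\begin{proof}
(i) Apply \eqref{basic-eq} to $E=W^\vee\ot W$. Since $H^1(X,E(-Q))\simeq\Ext^1(W,W)^*=0$, every
endomorphism of $W|_C$ lifts to $W$, and so is a scalar. If $W|_C$ were not semistable, there
would be an exact sequence of nonzero bundles $0\to A\to W|_C\to B\to 0$ with
$\deg(B^\vee\ot A)>0$. Riemann-Roch on $C$ would then give a nonzero map $B\to A$, hence a nonzero
nilpotent endomorphism of $W|_C$, which is impossible.

\noindent
(ii) By \eqref{basic-eq}, the bundle $W^\vee(-Q)$ is acyclic, and
$H^*(X,W^\vee)\simeq H^*(C,W^\vee|_C)$. By (i), $W^\vee|_C$ is semistable of degree $-d<0$, so it
has no nonzero sections. Its $H^1$ has dimension $d$ by Riemann-Roch.
\end{proof}

\subsection{Two pencils of conics}\label{pencils-sec}

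Let $h\in\Pic(X)$ be the pull-back of the class of a line, and let $e_i$ be the class of the
exceptional curve over $p_i$. Set
$$f_0=h-e_5, \qquad g_0=2h-e_1-e_2-e_3-e_4.$$
From now on {\it $(f,g)$ denotes either of the ordered pairs $(f_0,g_0)$, $(g_0,f_0)$}, and every
statement is made for both choices. We have
$$f+g=Q, \qquad f^2=g^2=0, \qquad f\cdot g=\deg(f)=\deg(g)=2.$$

Each of the two linear systems has a pair of disjoint members. For $|f_0|$ take the proper
transforms of two general lines through $p_5$. For $|g_0|$ take those of $\ell_{12}+\ell_{34}$ and
$\ell_{13}+\ell_{24}$, where $\ell_{ij}$ is the line through $p_i$ and $p_j$. Hence, $f$ is nef,
and there is an exact Koszul sequence
\begin{equation}\label{Koszul-eq}
0\to\OO_X(-f)\to\OO_X^{\oplus 2}\to\OO_X(f)\to 0.
\end{equation}

\begin{definition}
A bundle $W$ on $X$ is {\it $f$-acyclic} if $W(nf)$ is acyclic for every $n\in\Z$.
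\end{definition}

Tensoring \eqref{Koszul-eq} with the bundles $W(nf)$, we see that $W$ is $f$-acyclic as soon as
$W$ and $W(-f)$ are acyclic.

\begin{lemma}\label{line-lem}
(i) The line bundles $\OO_X(-f)$ and $\OO_X(-g)$ are acyclic.

\noindent
(ii) If $D\cdot f=-1$ and $D\cdot(D+Q)=-2$, then $\OO_X(D)$ is $f$-acyclic.

\noindent
(iii) There are $f$-acyclic line bundles of every degree.
\end{lemma}

\begin{proof}
By Riemann-Roch and Serre duality, $\OO_X(D)$ is acyclic provided $D\cdot(D+Q)=-2$ and neither $D$
nor $-Q-D$ is effective. This gives (i). In (ii), both $D$ and $-Q-D$ have intersection number
$-1$ with the nef class $f$, so $\OO_X(D)$ is acyclic. The same applies to $D+nf$, which satisfies
the same two equations. For (iii), choose $i$ with $e_i\cdot f=1$. Then (ii) applies to the
classes $-e_i+nf$ and $e_1-h+nf$, which have degrees $2n-1$ and $2n-2$.
\end{proof}

\section{Construction of exceptional pairs}

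\subsection{Transformations of $f$-acyclic bundles}

\begin{lemma}\label{moves-lem}
Let $W$ be an $f$-acyclic exceptional bundle of rank $r$ and degree $d$.

\noindent
(i) The bundles $W(nf)$ and $W^\vee(-Q+nf)$, for $n\in\Z$, are $f$-acyclic and exceptional. Their
degrees run through all integers congruent to $\pm d$ modulo $2r$.

\noindent
(ii) If $d>0$, then there is an exact sequence
\begin{equation}\label{ext-eq}
0\to W^\vee\to U\to\OO_X^{\oplus d}\to 0
\end{equation}
in which $U$ is a $g$-acyclic exceptional bundle. It has rank $r+d$ and $c_1(U)=-c_1(W)$.
\end{lemma}

\begin{proof}
(i) Twists and duals of exceptional bundles are exceptional. The cohomology of $W^\vee(-Q+nf)$ is
dual to that of $W(-nf)$, so it vanishes for all $n$. The degrees in question are $d+2nr$ and
$-d+2(n-2)r$.

\noindent
(ii) By Lemma \ref{restr-lem}(ii), we can choose an extension \eqref{ext-eq} whose connecting
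homomorphism $k^d\to H^1(X,W^\vee)$ is an isomorphism. Since $\OO_X^{\oplus d}$ and $W^\vee$ have
no other cohomology, the bundle $U$ is acyclic. Now \eqref{ext-eq} gives
$$\Ext^*(U,U)\simeq\Ext^*(W^\vee,U)\simeq\Ext^*(W^\vee,W^\vee)=k.$$
Here the first isomorphism holds because $\Ext^*(\OO_X,U)=0$, and the second because
$\Ext^*(W^\vee,\OO_X)=H^*(X,W)=0$. Thus, $U$ is exceptional.

It remains to see that $U(-g)$ is acyclic. It is an extension of the acyclic bundle
$\OO_X(-g)^{\oplus d}$ by $W^\vee(-g)$. Since $f+g=Q$, Serre duality gives
\[
H^i(X,W^\vee(-g))\simeq H^{2-i}(X,W(-f))^*=0. \qedhere
\]
\end{proof}

\subsection{Bundles with a given rank and degree}

Theorem A follows from the next result: take $V=W^\vee$, where $W$ has rank $r$ and degree $-d$.

\begin{theorem}\label{main-thm}
For all coprime integers $r>0$ and $d$, there is an $f$-acyclic exceptional bundle $W$ of rank $r$
and degree $d$.
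\end{theorem}

\begin{proof}
We use induction on $r$, for both choices of $f$ at once. The case $r=1$ is
Lemma \ref{line-lem}(iii). If $r>1$, then $r$ does not divide $d$, so $d\equiv\pm m \pmod{2r}$ for
some $m$ with $0<m<r$. The numbers $r-m$ and $m$ are coprime, so by induction there is a
$g$-acyclic exceptional bundle of rank $r-m$ and degree $m$. Lemma \ref{moves-lem}(ii), with $f$
and $g$ interchanged, turns it into an $f$-acyclic exceptional bundle of rank $r$ and degree $-m$.
By Lemma \ref{moves-lem}(i), we can change the degree to $d$.
\end{proof}

This completes the proof of Theorem A.

\subsection{Bundles with a given first Chern class}

To get the sharper statement, we follow $c_1$ through the same induction. The uniqueness part
rests on the following known fact.

\begin{lemma}\label{unique-lem}
Let $V$ and $V'$ be exceptional bundles with the same rank $r$ and the same first Chern class
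$D\in\Pic(X)$, where $r$ and $\deg(D)$ are coprime. Then $V\simeq V'$.
\end{lemma}

\begin{proof}
The class $v=[V]-[V']$ has zero rank and zero $c_1$, so $\chi(v,v)=0$ by Riemann-Roch. In other
words, $\chi(V,V')+\chi(V',V)=2$, and we may assume that $\chi(V,V')>0$.

By Lemma \ref{restr-lem}(i) and coprimality, $V|_C$ and $V'|_C$ are stable of the same slope.
Hence, $\Hom(V|_C,V'(-nQ)|_C)=0$ for $n\ge 1$. By \eqref{basic-eq}, the space $\Hom(V,V'(-nQ))$
does not depend on $n\ge 1$. It vanishes for large $n$, so $\Hom(V,V'(-Q))=0$. By symmetry,
$\Ext^2(V,V')\simeq\Hom(V',V(-Q))^*=0$.

The second vanishing shows that there is a nonzero map $\phi:V\to V'$, and the first shows that
$\phi|_C\neq 0$. By stability, $\phi|_C$ is an isomorphism. Thus, $\det(\phi)$ is a nonzero section
of the trivial line bundle on $X$, and so $\phi$ is an isomorphism.
\end{proof}

For $D\in\Pic(X)$ let us set
$$q(D)=(D\cdot f)(D\cdot g)-D^2.$$
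This number is symmetric in $f$ and $g$, and it is unchanged when $D$ is replaced by $-D$, $D+f$
or $D+g$.

\begin{theorem}\label{c1-thm}
Let $D\in\Pic(X)$ be a class with $q(D)=1$, such that $r=|D\cdot f|$ is positive and coprime to
$\deg(D)$. Then, up to isomorphism, $X$ carries exactly one exceptional bundle $V$ of rank $r$
with $c_1(V)=D$. The pair $(V,\OO_X)$ is exceptional if $D\cdot f<0$, and the pair $(\OO_X,V)$ is
exceptional if $D\cdot f>0$.
\end{theorem}

\begin{proof}
By Lemma \ref{unique-lem} and duality, it suffices to prove the following claim: if
$D\cdot f=-r$, then there is an $f$-acyclic exceptional bundle of rank $r$ with $c_1=D$. We again
use induction on $r$, for both choices of $f$. For $r=1$ the equation $q(D)=1$ reads
$D\cdot(D+Q)=-2$, so Lemma \ref{line-lem}(ii) applies.

Let $r>1$. The translations $D\mapsto D\pm rf$ and the involution $D\mapsto -D-rQ$ preserve the
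hypotheses of the claim. By Lemma \ref{moves-lem}(i), they also preserve its conclusion. They act
on degrees by $d\mapsto d\pm 2r$ and $d\mapsto -d-4r$, so we may assume that $\deg(D)=-m$ with
$0<m<r$. Then
$$q(-D)=1, \qquad \deg(-D)=m, \qquad (-D)\cdot g=-(r-m).$$
By induction, there is a $g$-acyclic exceptional bundle of rank $r-m$ with $c_1=-D$. Applying
Lemma \ref{moves-lem}(ii) to it, we get the required bundle.
\end{proof}

\begin{remark}
Let us check that Theorem \ref{c1-thm} contains \cite[Thm.\ 4.4]{PR}. That theorem makes the same
assertions for the classes
$$D_{ab}(y)=\frac{a}{2}f_0+\frac{b}{2}g_0+\sum_{i=1}^4y_i\eps_i, \qquad\text{where }\
\eps_i=e_i+\frac{1}{2}\Bigl(h-\sum_{j=1}^5e_j\Bigr).$$
Here $a+b=d$ is coprime to $r$, and one of $a,b$ equals $r$ (for pairs $(\OO_X,V)$) or $-r$ (for
pairs $(V,\OO_X)$). The numbers $y_i$ and their sum $\sigma$ satisfy
$$\sum_{i=1}^4 y_i^2=1, \qquad y_i\in\frac{a+b}{2}+\Z, \qquad \sigma\in a+2\Z.$$
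The class $D=D_{ab}(y)$ is integral, since
$$D=\Bigl(b+\frac{a+\sigma}{2}\Bigr)h+\sum_{i=1}^4\Bigl(y_i-\frac{b+\sigma}{2}\Bigr)e_i
-\frac{a+\sigma}{2}e_5.$$
The classes $\eps_1,\ldots,\eps_4$ are orthogonal to $f_0$ and $g_0$, and
$\eps_i\cdot\eps_j=-\delta_{ij}$. Hence, $D\cdot f_0=b$, $D\cdot g_0=a$ and $D^2=ab-1$, so that
$q(D)=1$ and $\deg(D)=d$. Thus, Theorem \ref{c1-thm} applies, with $f=f_0$ when $b=\pm r$, and with
$f=g_0$ when $a=\pm r$.
\end{remark}

\end{document}
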